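\documentclass[reqno,a4paper,oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MK}{\mathrm{M}}
\newcommand{\MI}{\mathrm{M}_{\mathrm{I}}}
\newcommand{\hMI}{\hat{\mathrm{M}}_{\mathrm{I}}}
\newcommand{\MU}{\mathrm{M}_{\mathrm{I}\cup\mathrm{II}}}
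\newcommand{\Sol}{\mathrm{Sol}_{\mathrm{L}^2}}
\newcommand{\Ssc}{\mathrm{Sol}_{\mathrm{sc}}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\st}{{}^{*}\!}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[A short proof of the Hadamard property of the Unruh state]
{A short proof of the Hadamard property of the Unruh state for massless
fermions on subextreme Kerr spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hadamard states, Unruh state, Weyl equation, Kerr spacetime}

\begin{abstract}
H\"afner and Klein \cite{HK}, building on \cite{GHW}, proved that the Unruh
state for massless fermions is Hadamard on the exterior and interior of every
Kerr black hole with $0<|a|<M$. We give a short proof which starts from the
construction of the state. It needs no description of the trapped set and no
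separate argument for the interior or the crossing sphere.
\end{abstract}

\maketitle

\section{Introduction}

A quantum field on a black hole background has no preferred vacuum, so its
state has to be singled out by other means. The state proposed by Unruh
\cite{Un} models the field long after a gravitational collapse; see \cite{Ha}
for fermions and rotating black holes. To define observables such as the
stress-energy tensor, one needs the state to be Hadamard, which is a condition
on the wave front set of its two-point function \cite{Ra}. For scalar waves on
Schwarzschild spacetime this was verified by Dappiaggi, Moretti and Pinamonti
\cite{DMP}.

Rotation makes the problem harder, since no Killing field is then timelike
throughout the exterior. G\'erard, H\"afner and Wrochna \cite{GHW} used the
scattering theory of \cite{HN} to construct the Unruh state for massless
fermions on any subextreme Kerr spacetime, and showed that it is Hadamard when
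$|a|/M$ is small. H\"afner and Klein \cite{HK} removed this restriction. Their
geometric analysis has since been carried over to Kerr--de Sitter spacetimes
\cite{Kl}, and the Hadamard property has been obtained for Teukolsky fields on
Kerr \cite{HK2}.

The proof in \cite{GHW,HK} has three parts. Null geodesics that come from the
past horizon or from past null infinity are treated by estimates for the
characteristic Cauchy problem, refining \cite{Ho,Mo,GW}. For the other
geodesics of the exterior, one uses descriptions of the trapped set and of its
incoming and outgoing tails (see \cite{Dy} and \cite[Section~3.6]{HK}),
followed by a case analysis of signs which ends in a cubic inequality.
Finally, the interior is reached with the help of the second exterior block
and a further argument at the crossing sphere.

In this note two observations replace all three parts. The first is that a
solution, multiplied by the characteristic function of one side of a null
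hypersurface, solves the Weyl equation with its trace as source. The product
vanishes on the other side, so ordinary propagation of singularities carries
regularity across the hypersurface. This treats null infinity and the whole
long horizon, crossing sphere included, in the same few lines. The second is
that the standard timelike vector field of the exterior can be written as
\[
T=\alpha(r)\,v_{\sH}+\beta(r)\,v_{\sI},\qquad \alpha'<0<\beta',
\]
where $v_\sH$ and $v_\sI$ are the two Killing fields that define the state. A
null geodesic whose two Killing energies do not have the same strict sign
therefore moves in a monotone radial potential, and it must come from the
horizon or from infinity.

Several ideas come from earlier work. Sorting bicharacteristics by their
origin, and using the Killing fields for the trapped ones, is the strategy of
\cite{DMP,GHW,HK}. Lemma~\ref{lem:freq} is a version of
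\cite[Lemma~8.6]{GHW}, which has antecedents in \cite{SV,SVW}. Turning
characteristic data into a source is classical, see \cite{Fr}; a global
Green's formula plays the corresponding role in \cite{GHW}. That superradiant
frequencies are not trapped is a central observation of Dafermos, Rodnianski
and Shlapentokh-Rothman \cite{DRS}, and closely related statements about
geodesics are \cite[Theorem~1.4]{PV} and \cite[Section~6]{HK}. The
contribution here is the shorter proof. From \cite{GHW} we take only the
construction of the state, its thermal form in the exterior, and a general
criterion for the Hadamard property. We use neither the theorem for small $a$
nor any lemma of \cite{HK}.

Sections~\ref{sec:weyl}--\ref{sec:traces} recall the setting. The state is
defined and the theorem is stated in Section~\ref{sec:state}. The entire proof
is in Section~\ref{sec:proof}.

\section{The Weyl operator}\label{sec:weyl}

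We follow the conventions of \cite[Sections~2--3]{GHW}.

\subsection{Notation}
Let $(N,g)$ be a four-dimensional spin spacetime of signature $(-+++)$. The
Weyl operator $\DD=g^{\mu\nu}\Gamma(e_\mu)\nabla_{e_\nu}$ acts on sections of
a complex bundle of rank two, and $\DD(u\phi)=u\DD\phi+\Gamma(\nabla u)\phi$
for scalar functions $u$. Its characteristic set is the null cone
$\cN=\cN^+\cup\cN^-$ in $T^*N\setminus o$, where $\xi\in\cN^\pm$ if
$\pm v\cdot\xi>0$ for all future directed timelike $v$. A
\emph{bicharacteristic} is an integral curve in $\cN$ of the Hamilton field of
$g^{-1}(\xi,\xi)$. Up to parametrization, it depends only on the conformal
class of $g$.

The operator $\DD$ is pre-normally hyperbolic \cite[Lemma~3.1]{GHW}, so
propagation of singularities \cite[Theorem~6.1.1]{DH}, \cite{De} holds in the
following form. For a distribution $u$ one has
$\WF(u)\subset\cN\cup\WF(\DD u)$, and a segment of a bicharacteristic that
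avoids $\WF(\DD u)$ is either contained in $\WF(u)$ or disjoint from it.

\subsection{$L^2$ solutions}
Let $N$ be globally hyperbolic, and let $\Ssc(N)$ be the space of smooth
space-compact solutions of $\DD\phi=0$. The current
$\ii\bar\phi\cdot\Gamma(\cdot)\phi$ of a solution is conserved. Its flux
through a spacelike hypersurface with future unit normal $n$ has the density
$\ii\bar\phi\cdot\Gamma(n)\phi$, which is positive definite in $\phi$. The
flux through a Cauchy surface defines $\|\phi\|^2$. The completion $\Sol(N)$
of $\Ssc(N)$ for this norm is a Hilbert space of distributional solutions,
continuously embedded in $L^2_{\rm loc}$.

\subsection{Action of Killing vector fields}
If $X$ is a complete Killing field and $\cL_X$ is the spinorial Lie
derivative, then $\ii^{-1}\cL_X$ is essentially self-adjoint on $\Ssc(N)$
\cite[Proposition~3.5]{GHW}. On its domain, the closure acts as a first order
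differential operator with principal symbol $(X\cdot\xi)\one$.

\section{The Kerr spacetime}\label{sec:kerr}

The facts in this section are standard; see \cite[Section~5, Appendix~C]{GHW}.

\subsection{The exterior block}
Fix $0<|a|<M$ and put
\[
r_\pm=M\pm\sqrt{M^2-a^2},\qquad
\Delta=r^2-2Mr+a^2,\qquad \rho^2=r^2+a^2\cos^2\theta .
\]
The exterior is $\MI=\rr_t\times(r_+,\infty)_r\times\bS^2_{\theta,\varphi}$.
The level sets of $t$ are spacelike Cauchy surfaces, and $t$ increases towards
the future. The metric is given by
\begin{equation}\label{eq:G}
G:=\rho^2g^{-1}(\xi,\xi)=\Delta\xi_r^2-\frac{W^2}{\Delta}+Q,
\end{equation}
where
\[
W=(r^2+a^2)\xi_t+a\xi_\varphi,\qquad
Q=\xi_\theta^2+\frac{(a\sin^2\theta\,\xi_t+\xi_\varphi)^2}{\sin^2\theta}.
\]
If $\xi_\omega\in T^*\bS^2$ is the angular part of $\xi$, then
$Q=|\xi_\omega|^2+2a\xi_t\xi_\varphi+a^2\sin^2\theta\,\xi_t^2$. In particular
$Q$ is smooth across the rotation axis.

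\subsection{The conformal and Kerr--Kruskal extensions}
Choose functions $x(r)$ and $\Lambda(r)$ with $x'=(r^2+a^2)/\Delta$ and
$\Lambda'=a/\Delta$, and set
\[
(t^*,\varphi^*)=(t+x,\varphi+\Lambda),\qquad
(\st t,\st\varphi)=(t-x,\varphi-\Lambda),\qquad w=r^{-1}.
\]
In the coordinates $(t^*,w,\theta,\varphi^*)$, the metric $\hat g=w^2g$
extends to a spacetime $\hMI=\{-\epsilon_0<w<r_+^{-1}\}$. Past null infinity
is the null hypersurface $\sI_-=\{w=0\}$, and $\p_{t^*}$ is a future directed
generator of it.

Let $\kappa_+=(r_+-r_-)/(2(r_+^2+a^2))$ and $\Omega_\sH=a/(r_+^2+a^2)$. In the
coordinates
\[
U=\ee^{-\kappa_+\st t},\qquad V=\ee^{\kappa_+t^*},\qquad \theta,\qquad
\varphi^{\#}=\varphi-\Omega_\sH t,
\]
the metric $g$ extends to the Kerr--Kruskal spacetime
$\MK=\rr_U\times\rr_V\times\bS^2$. It is globally hyperbolic, and
$\Sigma=\{U=V\}$ is a spacelike Cauchy surface
\cite[Propositions~5.4 and~C.12]{GHW}. The exterior, and the union of the
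exterior, future horizon and interior, are the causally convex open sets
\[
\MI=\{U>0,\ V>0\},\qquad \MU=\{V>0\}.
\]
The second exterior $\{U<0,\ V<0\}$ has its own past null infinity $\sI_-'$.
The \emph{long horizon} $\sH=\{V=0\}$ is a null hypersurface with future
directed generator $-\p_U$. It contains the crossing sphere $\{U=V=0\}$ and
the past horizon $\sH_-=\sH\cap\{U>0\}$. The coordinates
$(\st t,r,\theta,\st\varphi)$ extend to $\{U>0\}$, where $\sH_-=\{r=r_+\}$.

\subsection{Killing vector fields and the Hamiltonian flow}
The Killing fields
\[
v_\sH=\p_t+\Omega_\sH\p_\varphi,\qquad v_\sI=\p_t
\]
are complete and nowhere zero on $\MI$. We write $E_\sH=v_\sH\cdot\xi$ and
$E_\sI=v_\sI\cdot\xi$. By \eqref{eq:G}, the functions $E_\sH$, $E_\sI$ and $Q$
are conserved by the Hamilton flow of $G$. Hence $\xi_\omega$ is bounded along
each bicharacteristic.

The Hamiltonian has the same form at both ends of $\MI$. Use the coordinates
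$(\st t,z,\theta,\st\varphi)$ with $z=r-r_+$ at $\sH_-$, and
$(t^*,z,\theta,\varphi^*)$ with $z=w$ at $\sI_-$. Let $\zeta$ be the momentum
dual to $z$; the other momenta are unchanged. Then $\xi_r=\zeta-W/\Delta$ in
the first case and $\xi_r=W/\Delta-w^2\zeta$ in the second, so that
\begin{equation}\label{eq:ends}
G=b\,\zeta^2-2c\,\zeta+Q,\qquad
(b,c)=\begin{cases}(\Delta,\ W)&\text{at }\sH_-,\\
(w^4\Delta,\ w^2W)&\text{at }\sI_-.\end{cases}
\end{equation}
The coefficients are smooth across $z=0$. There $b=0$, while
$c=(r_+^2+a^2)E_\sH$ on $\sH_-$ and $c=E_\sI$ on $\sI_-$. Note also that
$G=(1+a^2w^2\cos^2\theta)\,\hat g^{-1}(\xi,\xi)$.

\section{Traces}\label{sec:traces}

We recall the scattering data of \cite[Section~7]{GHW}. Let $\cD$ be the dense
subspace of $\Sol(\MK)$ consisting of the solutions whose Cauchy data on
$\Sigma$ are smooth and compactly supported away from the crossing sphere. For
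$\phi\in\cD$, the restriction to $\MI$ lies in $\Ssc(\MI)$. The rescaled field
$\hat\phi=w^{-1}\phi|_{\MI}$ is smooth up to $\sI_-$ and solves the Weyl
equation $\hat\DD\hat\phi=0$ of $\hat g$. One has $\hat\Gamma=\Gamma$, and
$(\hat g,\hat\phi)$ gives the same fluxes as $(g,\phi)$.

The maps $\Gamma(\nabla V)$ on $\sH$ and $\Gamma(\hat\nabla w)$ on $\sI_-$
have rank one, since the two gradients are null. Each of them thus sees one
component of a spinor. The scalar traces $\cS_\sH\phi$ and $\cS_{\sI_-}\phi$
are these components, taken in spin frames which are regular along all of
$\sH$ and along $\sI_-$, respectively. In other words,
\begin{equation}\label{eq:traces}
\Gamma(\nabla V)\phi\,|_{\sH}=(\cS_\sH\phi)\,\sigma_\sH,\qquad
\Gamma(\hat\nabla w)\hat\phi\,|_{\sI_-}=(\cS_{\sI_-}\phi)\,\sigma_\sI,
\qquad \phi\in\cD,
\end{equation}
with fixed smooth spinor fields $\sigma_\sH$ and $\sigma_\sI$. As usual, the
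frames are smooth on the rotation axis only after multiplication by a phase
depending on the angular variables. Such a phase commutes with $\p_U$ and
$\p_{t^*}$, so near any given point we may take the frames to be smooth. The
trace $\cS_{\sI_-'}$ is defined in the same way in the second exterior.

\begin{theorem}[{\cite[Theorem~7.8]{GHW}}]\label{thm:scat}
The map $\cS_\MK=\cS_\sH\oplus\cS_{\sI_-}\oplus\cS_{\sI_-'}$ extends to a
unitary operator
\[
\cS_\MK:\Sol(\MK)\to L^2(\sH)\oplus L^2(\sI_-)\oplus L^2(\sI_-').
\]
Here the measures are $dU$, respectively $dt^*$, times smooth positive
densities on $\bS^2$.
\end{theorem}

\section{The Unruh state in the Kerr--Kruskal spacetime}\label{sec:state}

\subsection{Hadamard states for the Weyl equation}
A gauge invariant quasi-free state of the Weyl field on $N$ is given by its
\emph{covariances}, which are operators $C^\pm\geq0$ on $\Sol(N)$ with
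$C^++C^-=\one$. Its two-point functions are
$(v_1,v_2)\mapsto(\GG v_1|C^\pm\GG v_2)$, where $\GG$ is the causal
propagator. The state is \emph{Hadamard} if their primed wave front sets lie
in $\cN^\pm\times\cN^\pm$. The following criterion holds on any globally
hyperbolic spacetime.

\begin{theorem}[{\cite[Theorem~4.3]{GHW}}]\label{thm:crit}
If $\WF((C^\pm)^{1/2}\phi)\subset\cN^\pm$ for all $\phi\in\Sol(N)$, then the
state is Hadamard.
\end{theorem}

A state is restricted to a causally convex open set $O\subset N$ by
restricting its two-point functions. Up to a constant, $(\GG v|\phi)$ is the
integral of $\bar v\cdot\phi$. Hence $\GG_Ov\mapsto\GG v$ extends to an
isometry $\Sol(O)\to\Sol(N)$ whose adjoint is the restriction map
$r_O:\phi\mapsto\phi|_O$. The restricted state therefore has the covariances
\begin{equation}\label{eq:restr}
C_O^\pm=r_O\,C^\pm\,r_O^* .
\end{equation}

\subsection{The Unruh state and the main result}

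\begin{definition}[\cite{GHW}]\label{def:unruh}
The \emph{Unruh state} $\omega_\MK$ is the state whose covariances are the
orthogonal projections
\[
C^\pm_\MK=\cS_\MK^{-1}\bigl(\one_{\rr^\pm}(-\ii^{-1}\p_U)\oplus
\one_{\rr^\pm}(\ii^{-1}\p_{t^*})\oplus
\one_{\rr^\mp}(\ii^{-1}\p_{t^*})\bigr)\cS_\MK .
\]
\end{definition}

Compressing $\one_{\rr^\pm}(-\ii^{-1}\p_U)$ to the half-line $U>0$ gives a
Fermi--Dirac function of the generator of dilations. This yields the thermal
form of the state in the exterior, valid for all $0<|a|<M$.

\begin{theorem}[{\cite[Equation~(8.7)]{GHW}}]\label{thm:thermal}
Let $A_\sH=\ii^{-1}\cL_{v_\sH}$ and $A_\sI=\ii^{-1}\cL_{v_\sI}$. There are
complementary orthogonal projections $\mathrm P_\sH$ and $\mathrm P_\sI$ on
$\Sol(\MI)$, commuting with $A_\sH$ and $A_\sI$, such that
\[
C^\pm_{\MI}=\chi^\pm(A_\sH)\,\mathrm P_\sH+\one_{\rr^\pm}(A_\sI)\,\mathrm P_\sI,
\qquad \chi^\pm(\lambda)=\bigl(1+\ee^{\mp2\pi\lambda/\kappa_+}\bigr)^{-1}.
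\]
\end{theorem}

We shall prove the main theorem of \cite{HK}.

\begin{theorem}\label{thm:main}
For all $0<|a|<M$, the restriction of $\omega_\MK$ to $\MU$ is a Hadamard
state.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $O$ be $\MI$ or $\MU$. Since $C_\MK^\pm$ is a projection,
\eqref{eq:restr} reads $C^\pm_O=BB^*$ with $B=r_OC^\pm_\MK$. By polar
decomposition, $(BB^*)^{1/2}$ and $B$ have the same range. Thus
\begin{equation}\label{eq:range}
\Ran\,(C_O^\pm)^{1/2}=\{\psi|_O:\ \psi\in\Ran C_\MK^\pm\}.
\end{equation}
In view of Theorem~\ref{thm:crit}, it remains to show the following.

\begin{proposition}\label{prop:main}
If $\psi\in\Ran C^\pm_\MK$, then $\WF(\psi|_{\MU})\subset\cN^\pm$.
\end{proposition}

\subsection{Preparations}
One lemma turns spectral information into wave front set information. We will
use it in $\MI$, on $\sH$ and on $\sI_-$.

\begin{lemma}\label{lem:freq}
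Let $\mathcal K$ be a Hilbert space continuously embedded in the
$L^2_{\rm loc}$ sections of a vector bundle, and let $X$ be a nowhere
vanishing real vector field on the base. Let $A$ be self-adjoint on
$\mathcal K$ and act on its domain as a first order differential operator with
principal symbol $(X\cdot\xi)\one$. If $\chi$ is a bounded Borel function with
$\chi(\lambda)=O(|\lambda|^{-\infty})$ as $\lambda\to\mp\infty$, then
\[
\WF(\chi(A)v)\subset\{\pm X\cdot\xi\geq0\}\qquad\text{for all }v\in\mathcal K .
\]
\end{lemma}

\begin{proof}
Changing the signs of $A$ and $X$ if necessary, we consider the upper sign.
Take a local frame, and local coordinates $y$ in which $X=\p_{y^1}$. Let
$\xi_1=-\lambda\leq-1$ and $k\in\mathbb N$. Splitting the spectrum of $A$ at
$-\lambda/2$ gives
\[
\chi(A)v=u_0+(A+\lambda)^ku_1,\qquad \|u_0\|+\|u_1\|\leq C_k\lambda^{-k}.
\]
In our coordinates, $\ee^{-\ii y\cdot\xi}(A+\lambda)=A\,\ee^{-\ii y\cdot\xi}$.
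So for a test section $\vartheta$ supported in the chart, integration by parts
yields
\[
\langle\chi(A)v,\ee^{-\ii y\cdot\xi}\vartheta\rangle
=\langle u_0,\ee^{-\ii y\cdot\xi}\vartheta\rangle
+\langle u_1,\ee^{-\ii y\cdot\xi}({}^{t}\!A)^k\vartheta\rangle
=O(|\xi_1|^{-k}),
\]
uniformly in the other components of $\xi$. This is rapid decay in a conic
neighbourhood of any covector with $\xi_1<0$.
\end{proof}

Let $\psi\in\Ran C^\pm_\MK$. By \eqref{eq:range} and
Theorem~\ref{thm:thermal}, there is $\phi\in\Sol(\MI)$ with
$\psi|_{\MI}=(\chi^\pm)^{1/2}(A_\sH)\mathrm P_\sH\phi
+\one_{\rr^\pm}(A_\sI)\mathrm P_\sI\phi$. The lemma gives
\begin{equation}\label{eq:bulk}
\WF(\psi|_{\MI})\subset\{\pm E_\sH\geq0\}\cup\{\pm E_\sI\geq0\}.
\end{equation}

\subsection{The long horizon and null infinity}

\begin{lemma}\label{lem:jump}
For $\phi\in\Sol(\MK)$, the extension by zero $\one_{\{w>0\}}\hat\phi$ is
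locally square integrable on $\hMI$, and
\[
\DD(\one_{\{V>0\}}\phi)=(\cS_\sH\phi)\,\sigma_\sH\,\delta(V)\ \text{ on }\MK,
\qquad
\hat\DD(\one_{\{w>0\}}\hat\phi)=(\cS_{\sI_-}\phi)\,\sigma_\sI\,\delta(w)\
\text{ on }\hMI .
\]
\end{lemma}

\begin{proof}
For $\phi\in\cD$, this is the Leibniz rule together with \eqref{eq:traces}.
The traces are continuous by Theorem~\ref{thm:scat}, and $\Sol(\MK)$ embeds
continuously in $L^2_{\rm loc}$. By density, it is therefore enough to show
that for compact $K\subset\hMI$,
\begin{equation}\label{eq:loc}
\|\one_{\{w>0\}}\hat\phi\|_{L^2(K)}\leq C_K\|\phi\|,\qquad \phi\in\Ssc(\MI).
\end{equation}
Put $\tau=t^*+r_+^2w$. For $0\leq w<r_+^{-1}$ we have $w^2\Delta\leq1$, and
\eqref{eq:ends} gives
\[
G(d\tau)=r_+^4w^4\Delta-2r_+^2(1+a^2w^2)+a^2\sin^2\theta\leq a^2-r_+^2<0 .
\]
So the level sets of $\tau$ are $\hat g$-spacelike up to and including
$\sI_-$. In $\MI$, each of them is a graph $t=k(r)$. The truncated graph
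$t=\max(-n,\min(n,k(r)))$ is piecewise smooth and spacelike. It lies in the
slab $|t|\leq n$, where $\phi$ has compact support, so by Stokes' formula the
flux through it is $\|\phi\|^2$. Letting $n\to\infty$, we see that the flux
through each level set of $\tau$ is at most $\|\phi\|^2$. In terms of $\hat g$,
the flux density is a positive definite form in $\hat\phi$, uniformly on
$K\cap\{w\geq0\}$. Integration in $\tau$ gives \eqref{eq:loc}.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $\psi\in\Ran C_\MK^\pm$, and let $\gamma\subset\cN^\mp$ be a
bicharacteristic which runs over $\MU$ and ends over $\sH$, or runs over $\MI$
and ends over $\sI_-$. Then $\gamma\cap\WF(\psi)=\emptyset$.
\end{lemma}

\begin{proof}
In the two cases, let $(z,X,u,f)$ stand for
\[
(V,\,-\p_U,\,\one_{\{V>0\}}\psi,\,\cS_\sH\psi)
\qquad\text{or}\qquad
(w,\,\p_{t^*},\,\one_{\{w>0\}}\hat\psi,\,\cS_{\sI_-}\psi).
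\]
Thus $X$ is a future directed generator of the null hypersurface $S=\{z=0\}$.
By Definition~\ref{def:unruh}, $f=\one_{\rr^\pm}(\ii^{-1}X)f$, so
$\pm X\cdot\xi\geq0$ on $\WF(f)$ by Lemma~\ref{lem:freq}. The wave front set of
$f\delta(z)$ consists of covectors over $S$ whose restriction to $TS$ is zero
or lies in $\WF(f)$. By Lemma~\ref{lem:jump}, $u$ therefore solves a Weyl
equation whose source has wave front set in
$\{z=0,\ \pm X\cdot\xi\geq0\}$.

At the endpoint of $\gamma$, the covector $\xi$ is not a multiple of $dz$, for
otherwise $\gamma$ would follow a generator of $S$. As $\xi\in\cN^\mp$, this
implies $\mp X\cdot\xi>0$. Hence $\gamma$ continues transversally into
$\{z<0\}$ and avoids the wave front set of the source. Since $u=0$ in
$\{z<0\}$, propagation of singularities shows that $\gamma$ is disjoint from
$\WF(u)$. In $\{z>0\}$ one has $\WF(u)=\WF(\psi)$.
\end{proof}

\subsection{Superradiant geodesics}
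By \eqref{eq:G}, the vector field
$T=\Delta^{-1/2}((r^2+a^2)\p_t+a\p_\varphi)$ is timelike on $\MI$, and it is
future directed because $Tt>0$. We have
\begin{equation}\label{eq:T}
T=\alpha\,v_\sH+\beta\,v_\sI,\qquad
\alpha=\frac{r_+^2+a^2}{\sqrt\Delta},\qquad
\beta=\frac{r^2-r_+^2}{\sqrt\Delta}=(r+r_+)\sqrt{\frac{r-r_+}{r-r_-}} .
\end{equation}
On $(r_+,\infty)$ both coefficients are positive, $\alpha'<0<\beta'$, and
$\alpha(\infty)=\beta(r_+)=0$.

\begin{lemma}\label{lem:geo}
Let $\gamma\subset\cN^+$ be a maximal bicharacteristic over $\MI$. If
$E_\sI\leq0$, then $\gamma$ reaches $\sH_-$. If $E_\sH\leq0$, then $\gamma$
reaches $\sI_-$.
\end{lemma}

\begin{proof}
Put $F(r)=E_\sH\alpha(r)+E_\sI\beta(r)$. Along $\gamma$ we have
$F=T\cdot\xi>0$, so if one of the two energies is nonpositive, the other is
positive. By \eqref{eq:T},
\begin{equation}\label{eq:mono}
\begin{aligned}
E_\sI\leq0\quad&\Longrightarrow\quad F'<0\text{ on }(r_+,\infty),\quad
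\lim_{r\to\infty}F\leq0,\\
E_\sH\leq0\quad&\Longrightarrow\quad F'>0\text{ on }(r_+,\infty),\quad
\lim_{r\to r_+}F\leq0 .
\end{aligned}
\end{equation}
In either case $Q>0$. Indeed, $Q=0$ forces $\xi_\varphi=-a\sin^2\theta\,\xi_t$,
that is, $(r_+^2+a^2)E_\sH=(r_+^2+a^2\cos^2\theta)E_\sI$.

Parametrize $\gamma$ by the Hamilton flow of $G$ and follow it for increasing
parameter. With $\eta=\sqrt\Delta\,\xi_r$, \eqref{eq:G} gives
\[
F^2=\eta^2+Q,\qquad \dot r=2\sqrt\Delta\,\eta,\qquad
\dot\eta=2\sqrt\Delta\,FF' .
\]
Thus $\eta$ is strictly monotone, so $r$ is eventually monotone and has a limit
in $[r_+,\infty]$. If the limit were in $(r_+,\infty)$, all momenta and
velocities would be bounded and the flow would exist forever. Then $|\dot\eta|$
would be bounded away from zero, contradicting $|\eta|\leq F$. Since
$F\geq\sqrt Q>0$ along $\gamma$, \eqref{eq:mono} leaves only $r\to r_+$ if
$E_\sI\leq0$, and only $r\to\infty$ if $E_\sH\leq0$.

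Now pass to the coordinates of \eqref{eq:ends} at the end in question. Then $z$
eventually decreases to $0$, where $b=0$ and $c>0$. From $G=0$ we get
\[
\dot z=2(b\zeta-c)=-2\sqrt{c^2-bQ},\qquad
\zeta=\frac{Q}{c+\sqrt{c^2-bQ}} .
\]
So $z$ reaches $0$ at a finite parameter value, and all momenta stay bounded.
By \eqref{eq:ends} the velocities stay bounded too. Hence $\gamma$ extends to a
point over $\{z=0\}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Let $\psi\in\Ran C_\MK^\pm$. Since $\DD\psi=0$, we have $\WF(\psi)\subset\cN$.
Suppose that $\WF(\psi)$ contains a point of $\cN^\mp$ over $\MU$. Then it
contains the whole maximal bicharacteristic $\gamma\subset\cN^\mp$ of $\MK$
through this point.

By Lemma~\ref{lem:boundary}, $\gamma$ reaches neither $\sH$ nor $\sI_-$. In
particular $V>0$ along $\gamma$, so $\gamma$ crosses the Cauchy surface
$\{U=V\}$ inside $\MI$. Lemma~\ref{lem:geo}, applied to $\gamma$ or to its image
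under $\xi\mapsto-\xi$, shows that $\mp E_\sH>0$ and $\mp E_\sI>0$ on $\gamma$.
This contradicts \eqref{eq:bulk}. Proposition~\ref{prop:main}, and with it
Theorem~\ref{thm:main}, is proved. \qed

\end{document}
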